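# Symmetry Classes of Chaotic Chimera States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimera states can be distinguished by the permutations that leave their attractor invariant as a set. Two such classes, symmetric and asymmetric chimeras, have been found numerically in four mean-coupled Stuart-Landau oscillators. In this Letter, we prove that at large shear the same equations have chaotic attractors of both classes, for every sufficiently large ensemble and for sets of coupling constants of positive measure. Both classes also occur as three-cluster attractors with macroscopic clusters. We then show that the list of classes is infinite: every cyclic permutation group with a fixed point is the set-wise symmetry of the incoherent oscillators of some chaotic chimera.

---

Identical oscillators under symmetric coupling can split into clusters [1] or form chimera states, in which synchrony and incoherence coexist [2]. In small networks, such states were first characterized by their mean frequencies [3]. Kemeth, Haugland and Krischer proposed to classify them by the symmetry of the attractor instead [4]. In simulations of four Stuart-Landau oscillators, they found chaotic chimeras that are invariant under an exchange of the two incoherent oscillators, and others that are not.

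Later work followed symmetry-breaking and symmetry-increasing bifurcations under nonlinear global coupling [5], and the formation of three-cluster states under linear coupling [6], mainly by numerical means. Rigorous results are available when the equations may be chosen: attractors with prescribed symmetry exist for general equivariant flows [7], chaotic weak chimeras persist in weakly coupled populations [8], and four phase oscillators with a suitable coupling function have Lorenz attractors [9]. To our knowledge, no proof has been published that the two chaotic classes of Ref. [4] exist in the Stuart-Landau ensemble itself.

In this Letter, we prove that both classes exist in all sufficiently large ensembles. We reduce the dynamics to an explicit map for the time lags between oscillators, and read off the symmetries from its homoclinic orbits. We then turn to larger incoherent groups and obtain infinitely many further classes. No numerical computation is used. Three lemmas are proved in the Supplement.

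We consider
$$
\dot W_k=W_k-(1+ic_2)|W_k|^2W_k+\kappa\Big(\frac1N\sum_{j=1}^NW_j-W_k\Big),\qquad \kappa=\alpha+i\beta, \tag{1}
$$
modulo a common phase shift. As in Ref. [4], $c_2$ and $\beta$ are fixed and $\alpha$ is varied. The instantaneous and set-wise symmetries of an invariant set $A$ are
$$
\Sigma_{\rm inst}=\{\sigma\in\mathbf S_N:\sigma W=W\ \text{for all }W\in A\},\qquad \Sigma_A=\{\sigma\in \mathbf S_N:\sigma A=A\}.
$$
The group $\Sigma_A$ normalizes $\Sigma_{\rm inst}$. Hence a chimera with two incoherent oscillators and $N-2$ synchronized ones has either the symmetry $\mathbf S^i_{N-2}$ (asymmetric) or $\mathbf S^i_{N-2}\times\mathbf S_2^a$ (symmetric). The superscripts stand for "instantaneous" and "on average".

Following Ref. [10], a *chaotic attractor* is a compact invariant set that contains a dense orbit with a positive Lyapunov exponent and whose basin has nonempty interior. The basin is always taken in the full phase space of Eq. (1).

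Our results are as follows. There are constants $\beta_0,K>0$ such that both theorems hold whenever $0<\beta<\beta_0$ and $c_2\beta>K$.

**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(c_2,\beta)>0$ with the following property. For all $n\ge1$ and $N>n/\varepsilon_0$, there are two sets of $\alpha$, each of positive Lebesgue measure, for which Eq. (1) has a chaotic attractor $A$ with three clusters of sizes $N-2n$, $n$, $n$. On the first set, $\Sigma_A=\Sigma_{\rm inst}$. On the second, $\Sigma_A$ is generated by $\Sigma_{\rm inst}$ and the exchange of the two small clusters. For $n=1$, these are asymmetric and symmetric chimeras.*

**Theorem 2.** *Let $\sigma\in\mathbf S_m$ have at least one fixed point. For all sufficiently large $N$, there is a set of $\alpha$ of positive Lebesgue measure for which Eq. (1) has a chaotic attractor with two synchronized clusters, $m$ incoherent oscillators, and*
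$$\Sigma_A=\Sigma_{\rm inst}\times\langle\sigma\rangle .$$

We begin by passing to the frame of one large cluster with state $U$. Let the remaining oscillators form groups containing fractions $\varepsilon\omega_k$ of the ensemble. A group with $\omega_k=0$ is a test oscillator. Linearizing its equation about the orbit of a cluster gives the transverse multipliers of that cluster [6]. Put
$$
\delta=(2c_2\beta)^{-1/2},\quad \eta=2\beta\delta,\quad b=\alpha/\beta,\quad \tau=t/\delta,\quad r=|U|^2,
$$
and write $w_k=W_k/U=\exp(i\varphi_k-\eta v_k/2)$. With primes for $\tau$-derivatives, Eq. (1) becomes exactly
$$
\begin{aligned}
\varphi_k'&=re_k+\tfrac\eta2\operatorname{Im}Q_k,\\
v_k'&=-2\delta re_k-\operatorname{Re}Q_k,\\
r'&=2\delta r\,\big[1-r+\varepsilon\beta\operatorname{Re}\big((b+i)S\big)\big],
\end{aligned}\tag{2}
$$
where
$$
e_k=\frac{1-e^{-\eta v_k}}{\eta},\quad Q_k=(b+i)(1+\varepsilon S)(w_k^{-1}-1),\quad S=\sum_j\omega_j(w_j-1).
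$$

The large cluster is transversely stable. Its internal differences obey
$$\dot\zeta=-(1+ic_2)r(\zeta+\bar\zeta)-\kappa(1+\varepsilon S)\zeta$$
to linear order. Along the orbits considered below, this is an $O(\varepsilon)$ perturbation of a constant system with trace $-2(1+\alpha)<0$ and determinant $|\kappa|^2+2\alpha+2c_2\beta>0$.

For $\varepsilon=0$ and $r=1$, each group obeys the same planar system. As $\eta\to0$, this system becomes the pendulum
$$\varphi''+2\delta\varphi'+\sin\varphi=b(1-\cos\varphi).$$
For small $\delta$ and $\beta$, it has a homoclinic loop at a small value $b=b_0$. Such loops are known to create solitary states in the Kuramoto model with inertia [11], where chaos involving three clusters has also been reported [12]. We set
$$b=b_0+\frac{8\varepsilon}{\pi g}$$
and use $g>0$ in place of $\alpha$.

Each group now waits near the saddle for a long time and then slips once around the large cluster. Let $s_k$ measure how early group $k$ slips, up to a common shift. Weak interactions are strongly amplified near a saddle [13], and they change the $s_k$ by amounts of order one. The change is governed by
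$$
h(\Delta)=\frac{d}{d\Delta}\,\frac{\Delta\coth\Delta-1}{1+\cosh\Delta}. \tag{3}
$$

**Lemma 1.** *Fix the weights and a compact set of $(s,g)$ on which the logarithms in Eq. (4) are defined. System (2) has a cross-section with coordinates $(s,u)$, $|u|\le1$, that is symmetric under exchanges of groups of equal weight. If first $\delta,\beta$ and then $\varepsilon$ are chosen small enough, the return map $\Pi$ is as close as desired, in $C^3$ with respect to $(s,u,g)$, to*
$$
s_k\mapsto s_k+\ln\Big[1-g\sum_j\omega_jh(s_k-s_j)\Big],\qquad u\mapsto0. \tag{4}
$$

For two groups of weight one, the lag $\Delta=s_1-s_2$ therefore follows the odd map
$$
f_g(\Delta)=\Delta-2\operatorname{artanh}\big(g\,h(\Delta)\big). \tag{5}
$$

**Lemma 2.** *(a) The function $h$ is odd and has exactly one positive zero $\Delta_0$. Moreover, $h'(0)=\frac13$ and $-\frac13<h'(\Delta_0)<0$.*

*(b) The maximum $1/g_*$ of $h$ on $[0,\Delta_0]$ is nondegenerate, and $g_*<6$.*

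*(c) For $0<g<g_*$, every critical point of $f_g$ in $(0,\Delta_0)$ is a nondegenerate minimum.*

To pass from this map to attractors of the full ensemble, we adapt the renormalization near a homoclinic tangency [14].

**Lemma 3.** *Let $R_g$ and $G_g$ be smooth families of local diffeomorphisms that preserve a submanifold $M_0$. Let $P\in M_0$ be a fixed point of $R_g$, and assume:*

1. *Along $M_0$, $P$ has a simple multiplier $\gamma>1$, and all others have modulus below $\gamma^{-5}$.*
2. *The multipliers transverse to $M_0$ lie inside the unit circle.*
3. *At $g=g_0$, the map $G_g$ sends an arc of $W^u_{\rm loc}(P)$ to a quadratic tangency with $W^s_{\rm loc}(P)$, which unfolds with nonzero speed.*

*Then for every large $j$ there are a box and a window of $g$ near $g_0$ on which $T=R_g^j\circ G_g$ can be rescaled so that it converges in $C^3$, as $j\to\infty$, to*
$$(X,Y)\mapsto(1-aX^2,0),\qquad a\in[\tfrac12,3]. \tag{6}$$
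*Every compact invariant set of $T$ in the box lies in $M_0$.*

We combine this with two published results on Hénon-like attractors.

- Viana [15], extending Ref. [10], proved the following in any dimension. A family of diffeomorphisms sufficiently $C^3$-close to (6) has a chaotic attractor $\Lambda$ for a set of $a$ near $2$ of positive measure. It is the closure of the unstable manifold of the fixed point near $X=\frac12$.
- Cao [16] proved that the transverse homoclinic points of this fixed point are dense in $\Lambda$.

By the second result and the inclination lemma, $T$ is topologically mixing on $\Lambda$. An orbit dense under $T$ is then dense under every power of $T$.

Below, $T$ is always a return map of the flow composed with a permutation, so some power of $T$ is a true return map. The flow orbit $A$ of $\Lambda$ is therefore a single chaotic attractor of Eq. (1). Mixing matters here, because it excludes that a seemingly symmetric set is a union of touching, less symmetric attractors.

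*Proof of Theorem 1.* Take $\varepsilon=n/N$ and two groups of weight one. The minimum of $f_g$ on $[0,\Delta_0]$ equals $0$ at $g=0$ and tends to $-\infty$ as $g\uparrow g_*$. Hence it equals $-\Delta_0$ at some $g_1<g_*$.

By Lemma 2(c), this minimum is attained at a nondegenerate critical point $\Delta_c$, the only one in $(0,\Delta_0)$. The critical value moves with nonzero speed, since
$$\partial_gf_g(\Delta_c)=-\frac{2h}{1-g^2h^2}<0,$$
whereas the fixed points $\pm\Delta_0$ do not depend on $g$. They are repelling, with multiplier $1-2gh'(\Delta_0)>1$.

At $g=g_1$, the map takes $[\Delta_c,\Delta_0]$ increasingly onto $[-\Delta_0,\Delta_0]$, and $f_g(\Delta)<\Delta$ on $(0,\Delta_0)$. Thus both $\Delta_c$ and $-\Delta_c$ have backward orbits in $(\Delta_c,\Delta_0)$ that converge to $\Delta_0$. This gives two connections,
$$
\Delta_0\to\cdots\to-\Delta_c\to\Delta_0,\qquad\quad \Delta_0\to\cdots\to\Delta_c\to-\Delta_0. \tag{7}
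$$
Each passes through exactly one critical point.

By Lemma 1, $\Pi$ has a fixed point $P$ near $\Delta_0$. Its other multipliers within the three-cluster subspace are arbitrarily small, so hypothesis 1 of Lemma 3 holds with $R=\Pi$.

For hypothesis 2, add a test oscillator to Eq. (4) and linearize about either small cluster. One transverse multiplier is close to zero, and the other is close to
$$1-g\,[h'(0)+h'(\Delta_0)].$$
This number lies in $(-1,1)$ by Lemma 2(a) and $g<6$. The large cluster was treated above.

Local invariant manifolds depend continuously on the map in the $C^2$ topology, also at the noninvertible limit (4). By the implicit function theorem, each connection in (7) therefore persists, at some $g$ near $g_1$, as a quadratic tangency unfolding with nonzero speed. Let $\sigma$ exchange the small clusters, so that it sends $\Delta$ to $-\Delta$. Hypothesis 3 then holds with $G=\Pi^i$ for the first connection and with $G=\sigma\Pi^i$ for the second, for suitable $i$. Each connection yields infinitely many windows with chaotic attractors.

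For the first connection, every crossing of the section by $A$ has $\Delta$ close to $\{-\Delta_c\}\cup[\Delta_c,\Delta_0]$. Some crossings are close to $\Delta_0$, and none is close to $-\Delta_0$. Hence $\sigma A\ne A$.

For the second, $T=\sigma\Pi^{i+j}$ and $T\Lambda=\Lambda$. Thus $\sigma\Lambda=\Pi^{i+j}\Lambda\subset A$, which gives $\sigma A=A$.

In both cases $\Delta\neq0$ on the section, so the three clusters are distinct. Since $\Sigma_A$ normalizes $\Sigma_{\rm inst}$, it contains no further permutations. ∎

The same windows contain stable periodic orbits, because (6) has an attracting fixed point for $a$ near $\frac12$. For the second connection, $\sigma$ acts on this orbit as a shift by half a period, the symmetry called $\mathbf\Xi_2$ in Ref. [4]. In all these states the small groups slip once per return, so their mean frequency differs from that of the large cluster. They are thus also weak chimeras in the sense of Ref. [3]. Table I collects the results.

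| Origin | Dynamics | Symmetry |
|---|---|---|
| First connection in (7) | periodic | $\mathbf S^i_{N-2}$ |
| First connection in (7) | chaotic | $\mathbf S^i_{N-2}$ |
| Second connection in (7) | periodic | $\mathbf S^i_{N-2}\times\mathbf\Xi_2$ |
| Second connection in (7) | chaotic | $\mathbf S^i_{N-2}\times\mathbf S_2^a$ |
| Theorem 2 | chaotic | $\mathbf S^i_{N-n-m}\times\mathbf S^i_n\times\langle\sigma\rangle^a$ |

*Table I. Attractors of Eq. (1) obtained in this Letter. The first four rows have two incoherent oscillators.*

We now turn to larger incoherent groups. A second cluster serves as a pacemaker, and the incoherent oscillators occupy coexisting attractors of the planar system that it drives.

We need two facts about a smooth family of surface diffeomorphisms $F_g$ in which a quadratic homoclinic tangency of a dissipative saddle $O$ unfolds with nonzero speed [14,17].

- (F1) For every large $q$, there is a nearby parameter window in which $F_g^q$, rescaled on a small box, tends to (6) in $C^3$ as $q\to\infty$. Part of the window carries a sink of least period $q$.
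- (F2) Arbitrarily near the tangency, there are parameter intervals in which such tangencies of $O$ are dense.

The idea of collecting sinks one at a time and finishing with a strange attractor has been used for surface maps [18]. Here we also prescribe the periods, so as to encode a permutation.

*Proof of Theorem 2.* Take one group of weight one, the pacemaker, and $g$ near $g_*$. By Lemma 1 it has an attracting periodic orbit. Its transverse multipliers are close to $0$ and to $1-g/3\in(-1,1)$.

A test oscillator is then described by a planar stroboscopic map $F_g$ with a dissipative saddle $O$. The splitting of the invariant manifolds of $O$ is, to leading order, proportional to $1-gh(s)$; see the end of Supplement A. By Lemma 2(b), $O$ has a quadratic tangency at some $g$ near $g_*$, which unfolds with nonzero speed. We fix a small $\varepsilon$ for which all this holds.

Set aside one fixed point of $\sigma$, and let $m_1,\dots,m_L$ be the lengths of the remaining cycles. Choose an interval as in (F2) and a tangency in it. By (F1), for a large prime $q_1>m$, there is an open subinterval with a sink of period $m_1q_1$. This subinterval again contains a tangency. Repeating the step gives coexisting sinks of periods $m_iq_i$, with distinct primes $q_i>m$, together with one more tangency of $O$. Apply (F1) to this last tangency, with a large period
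$$Q\equiv q_1\cdots q_L\pmod{\textstyle\prod_i m_iq_i}.$$

Place $m_i$ test oscillators on the $i$th sink, at every $q_i$th point, and place one more in the box of period $Q$. Since $q_1\cdots q_L/q_i$ is coprime to $m_i$, a shift by $Q$ periods permutes the oscillators on the $i$th sink in a single cycle. We label the oscillators so that the resulting permutation is $\sigma$. Let $\Pi$ be the return map of the whole system to the section of the pacemaker, and put $R=\sigma^{-1}\Pi^Q$.

The sinks and the pacemaker contract exponentially in $Q$. Deviations of the pacemaker from its orbit can be rescaled so that their influence on the test oscillators is arbitrarily small. For large $Q$, the rescaled map $R$ is therefore arbitrarily $C^3$-close to (6). We fix such a $Q$.

Now give each of the $m$ oscillators its true fraction $1/N$, and give the pacemaker $n=\lfloor\varepsilon N\rfloor$ members. The cluster equations have a fixed dimension and converge smoothly to the previous ones as $N\to\infty$. So $R$ remains close to (6) for all large $N$, and both clusters remain transversely stable.

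At $a=2$, the quadratic map sends $0\to1\to-1$. The fixed point $-1$ has multiplier $4$, and $0$ has a noncritical backward orbit converging to it. The difference between the second image of $0$ and this fixed point has $a$-derivative $-\frac43$. As in the previous proof, Lemma 3 applies, with $G$ a power of $R$.

We obtain a chaotic attractor $\Lambda$ of $T=R^J$ for every large $J$, on a parameter set of positive measure. Choose $J\equiv1$ modulo the order of $\sigma$. Then $\sigma\Lambda=\Pi^{QJ}\Lambda\subset A$, so $\sigma\in\Sigma_A$.

It remains to exclude other symmetries. The $m$ oscillators are distinct from each other and from the two clusters, and the clusters have different sizes. Modulo $\Sigma_{\rm inst}$, any $\rho\in\Sigma_A$ thus permutes only the $m$ oscillators, and it preserves the section.

At every crossing of the section, the oscillator set aside is away from all the sinks. Each of the others is near its initial point on its sink, advanced by a common number of periods. Hence $\rho$ fixes the first oscillator and acts on the others as a common shift that preserves the occupied points. Such a shift is divisible by every $q_i$. Modulo each $m_iq_i$, it is therefore the same multiple of $Q$, and $\rho$ is a power of $\sigma$. ∎

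In summary, we have proved that symmetric and asymmetric chaotic chimeras exist in mean-coupled Stuart-Landau ensembles of every sufficiently large size. With $m$ incoherent oscillators, the number of symmetry classes is at least the number of partitions of $m-1$. For example, a three-cycle in $\mathbf S_4$ gives a chimera that is invariant under a cyclic exchange of three incoherent oscillators, but not under the exchange of any two.

In the spatially extended simulations of Ref. [4], only the asymmetric chimera kept a three-cluster structure. Theorem 1 shows that under purely global coupling both classes can do so, with $n/N$ fixed and $N$ arbitrarily large.

Our thresholds are not explicit, and the regime differs from that of Ref. [4]. The states at $N=4$ and $c_2=2$ therefore remain numerical observations. Our symmetries are realized by time shifts, which is why the groups are cyclic. Whether noncyclic groups occur for chaotic chimeras of Eq. (1) is left open.

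## Supplement

### A. The return map (Lemma 1)

*The loop.* For $\delta=\eta=b=0$, the planar system has the separatrix
$$\sin(\varphi/2)=\tanh\tau,\qquad v=2\operatorname{sech}\tau.$$
The Melnikov integral of the $b$-term is $\int(1-\cos\varphi)\,d\varphi=2\pi\neq0$. Hence a loop $\Gamma(\tau)$ persists at a small value $b_0(\delta,\eta)$.

Its saddle $w$ has eigenvalues $\lambda$ and $-\lambda_s$, both close to one in modulus. The divergence of the planar field gives
$$\lambda_s-\lambda=2\delta\,(2|w|^2-1+\alpha)>0.$$
Since $\lambda_s/\lambda$ is slightly larger than one, there are no resonances of low order. The saddle thus has linearizing coordinates $(x,y)$ of any prescribed finite smoothness when $\delta$ is small [19]. We normalize $\Gamma$ so that $x=e^{\lambda\tau}$ for $\tau\ll0$.

*The section.* Write $r=1+\varepsilon\varrho$, so that
$$\varrho'=2\delta r\big[-\varrho+\beta\operatorname{Re}\big((b+i)S\big)\big].$$
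Use the same chart for all groups, and collect the coordinates into vectors $x$ and $y$. The saddle of the coupled system has a stable manifold $x=O(\varepsilon)$ and an unstable manifold $y=O(\varepsilon)$, $\varrho=\varrho^u(x)$. Subtract these graphs from $x$, $y$ and $\varrho$, keeping the names. The equations become
$$
\begin{aligned}
x'&=\lambda x+\varepsilon A_1x,\\
y'&=-\lambda_sy+\varepsilon(A_2y+A_3\varrho),\\
\varrho'&=-2\delta\varrho+A_4y+\varepsilon A_5\varrho .
\end{aligned}
$$
The coefficient functions $A_i$ and their derivatives are bounded uniformly in $\varepsilon$.

Choose $\theta>0$ with $\nu:=2\theta\lambda<\min(\delta,\lambda_s-\lambda)$. For a small fixed $d$, define the section by
$$x_k=de^{s_k},\qquad \sum_ks_k=0,\qquad u=(\varepsilon^{-1-\theta}y,\ \varepsilon^{-\theta}\varrho),\quad |u|\le1 .$$

*The excursion.* For $\varepsilon=0$, group $k$ follows $\Gamma(\tau+\tau_k)$, where $e^{\lambda\tau_k}=de^{s_k}$. After a fixed time $\tau_0$, all groups are back in the chart, with $x=0$.

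For $\varepsilon>0$, the initial data differ from the unstable manifold by $y=o(\varepsilon)$ and $\varrho=o(1)$. Smooth dependence over the finite time $\tau_0$ and Melnikov's formula [20] give, in $C^3$,
$$
x_k(\tau_0)=\varepsilon e^{\lambda(\tau_0+\tau_k)}[\mathcal M_k(s,g)+o(1)],\qquad
\mathcal M_k=\int_{-\infty}^\infty\Psi(\tau+\tau_k)\cdot\mathcal G_k(\tau)\,d\tau .
$$
Here $\varepsilon\mathcal G_k$ is the first-order perturbation of the $k$th planar equation, evaluated on the unperturbed orbits. The covector $\Psi$ is the bounded adjoint solution that equals $e^{-\lambda\tau}dx$ for large $\tau$. It decays exponentially in both directions.

*The passage near the saddle.* Restart the clock and substitute
$$x=\varepsilon e^{\lambda\tau}X,\qquad y=e^{-(\lambda+\nu)\tau}Y,\qquad \varrho=e^{-\delta\tau}Z.$$
This gives
$$
\begin{aligned}
X'&=\varepsilon A_1X,\\
Y'&=-(\lambda_s-\lambda-\nu)Y+\varepsilon A_2Y+\varepsilon e^{(\lambda+\nu-\delta)\tau}A_3Z,\\
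Z'&=-\delta Z+e^{-(\lambda+\nu-\delta)\tau}A_4Y+\varepsilon A_5Z .
\end{aligned}
$$
The passage takes a time $\lambda^{-1}\ln(1/\varepsilon)+O(1)$, during which $\varepsilon e^{\lambda\tau}$ is bounded. Apart from the two damping terms, one term has an integrable coefficient and all others are $O(\varepsilon^{(\delta-\nu)/\lambda})$. The same is true of their derivatives with respect to $(X,Y,Z,g)$.

Gronwall's inequality, applied successively to the variational equations, shows that $(X,Y,Z)$ stays bounded in $C^3$ as a function of the initial data and $g$. It also shows that $X(\tau)-X(0)\to0$ in $C^3$. The crossing time differs from $\lambda^{-1}\ln(1/\varepsilon)$ by a $C^3$-bounded function. At the crossing, $y=O(\varepsilon^{1+2\theta})$ and $\varrho=O(\varepsilon^{2\theta})$, so $u=O(\varepsilon^\theta)$. Therefore $\Pi$ converges in $C^3$ to
$$s_k\mapsto s_k+\ln\mathcal M_k,\qquad u\mapsto0,$$
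up to a common shift of the $s_k$.

*The limit $\delta,\beta\to0$.* The function $\varrho$ entering $\mathcal G_k$, before the subtraction above, is
$$2\delta\beta\int_{-\infty}^\tau e^{-2\delta(\tau-\tau')}\operatorname{Re}\big[(b_0+i)S\big]\,d\tau'.$$
It is $O(\beta)$, together with its $s$-derivatives. The loop converges to the separatrix. Up to a positive factor, $\Psi$ converges to the energy gradient $(\sin\varphi,v)$, with uniform exponential bounds. Thus, up to a common positive factor, $\mathcal M_k$ converges in $C^3$ to
$$
\int v_k\Big\{\frac{8(1-\cos\varphi_k)}{\pi g}+\sum_j\omega_j\operatorname{Im}\big[(e^{i\varphi_j}-1)(e^{-i\varphi_k}-1)\big]\Big\}d\tau. \tag{8}
$$
The first term contributes $16/g$.

For the second, let $\mathsf S=\operatorname{sech}\tau$ and $\mathsf T=\tanh\tau$, and let a tilde denote evaluation at $\tau-\Delta$, where $\Delta=s_k-s_j$. The integral multiplying $\omega_j$ is
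$$
8\int\big(\mathsf S^2\mathsf T\tilde{\mathsf T}^2-\mathsf S\mathsf T^2\tilde{\mathsf S}\tilde{\mathsf T}\big)d\tau=4\frac{d}{d\Delta}\big(J_2-J_1-J_1''\big),
$$
with
$$
J_1=\int\mathsf S\tilde{\mathsf S}\,d\tau=\frac{2\Delta}{\sinh\Delta},\qquad
J_2=\int\mathsf S^2\tilde{\mathsf S}^2d\tau=\frac{4(\Delta\cosh\Delta-\sinh\Delta)}{\sinh^3\Delta}.
$$
We used $\int\mathsf S^2\mathsf T\,d\tau=0$, $(\mathsf S^2)'=-2\mathsf S^2\mathsf T$, $\tilde{\mathsf S}\tilde{\mathsf T}=\partial_\Delta\tilde{\mathsf S}$ and $2\mathsf S\mathsf T^2=\mathsf S+\mathsf S''$. Substitution gives
$$J_2-J_1-J_1''=-4\,\frac{\Delta\coth\Delta-1}{1+\cosh\Delta}.$$
Hence (8) equals $(16/g)\big[1-g\sum_j\omega_jh(s_k-s_j)\big]$, which proves Lemma 1. ∎

*The driven test oscillator.* Under the periodic pacemaker, a test oscillator experiences a perturbation $\varepsilon\mathcal G(w,\tau,g)$. The function $\mathcal G$ and its derivatives in $(w,\tau)$ are bounded uniformly in $\varepsilon$. By the estimates above, the pacemaker orbit and its period $\mathcal T$ have bounded $g$-derivatives, so $\partial_g\mathcal G$ grows at most linearly in $|\tau|$. On bounded time intervals, $\mathcal G$ converges as $\varepsilon\to0$ to the forcing by a single excursion.

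Melnikov's formula applies to such perturbations [20]. Since $\Psi$ decays exponentially, dominated convergence shows that the splitting of the manifolds of $O$, divided by $\varepsilon$, tends to the function $\mathcal M$ of the test oscillator. The convergence includes two derivatives in $s$ and one in $g$.

By (8), this function is close to a positive multiple of $1-gh(s)$. It has a nondegenerate minimum that crosses zero with nonzero speed near $g_*$. Finally, the multipliers of $O$ are $e^{(\lambda+o(1))\mathcal T}$ and $e^{-(\lambda_s+o(1))\mathcal T}$, so $O$ is dissipative.

### B. The interaction function (Lemma 2)

Put $z=\tanh(\Delta/2)$. The fraction in Eq. (3) equals
$$\tfrac12\Big[(1-z^4)\frac{\operatorname{artanh}z}{z}-1+z^2\Big].$$
Expanding and differentiating gives
$$
h=(1-z^2)H(z),\qquad H=\tfrac23z-\sum_{k\ge2}h_kz^{2k-1},\qquad h_k=\frac{2k}{(2k+1)(2k-3)}.
$$
We have $0<h_k\le\frac45$ and $(2k-1)h_k\le\frac{12}5$, with equality at $k=2$.

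(a) The function $H/z$ decreases strictly from $\frac23$ to $-\infty$ on $(0,1)$. Thus $H$ has one zero $z_0$ there, and it is simple. Since $dz/d\Delta=(1-z^2)/2$, we get $h'(0)=\frac13$. From $H_z>-\frac{12}5z^2/(1-z^2)$ we obtain
$$0>h'(\Delta_0)=\tfrac12(1-z_0^2)^2H_z(z_0)>-\tfrac65z_0^2(1-z_0^2)\ge-\tfrac3{10}.$$

(b) The bound on $h_k$ gives $h\ge\frac23z-\frac{22}{15}z^3$. At $z=\frac25$ this equals $\frac{324}{1875}>\frac16$, so $g_*<6$.

Suppose that $0<z<z_0$ and $h_z=(1-z^2)H_z-2zH\ge0$. Then $0<H_z\le\frac23-\frac{12}5z^2$, so $z^2<\frac5{18}$. Using $H_{zz}\le-\frac{24}5z$, we find
$$
h_{zz}=(1-z^2)H_{zz}-4zH_z-2H\le-\tfrac{24}5z(1-z^2)-4zH_z<0. \tag{9}
$$
In particular, the maximum of $h$ is nondegenerate.

(c) We have $f_g'=-E/(1-g^2h^2)$, where
$$E=g^2h^2+g(1-z^2)h_z-1.$$
At a zero of $E$ in $(0,z_0)$, the inequality $gh<1$ forces $h_z>0$, so (9) applies. Also $h_z\le(1-z^2)H_z$, and $2gh-2z\le6z$ because $g<6$ and $h\le\frac23z$. Hence
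$$
\begin{aligned}
E_z/g&=(2gh-2z)h_z+(1-z^2)h_{zz}\\
&\le z(1-z^2)\Big[2H_z-\tfrac{24}5(1-z^2)\Big]\\
&\le z(1-z^2)\Big(\tfrac43-\tfrac{52}{15}\Big)<0 .
\end{aligned}
$$
Thus $f_g''>0$ at every critical point in $(0,\Delta_0)$. ∎

### C. Renormalization (Lemma 3)

We first work in $M_0$. Linearize $R$ on the curve $W^u_{\rm loc}(P)$ by a coordinate $\xi$. By hypothesis 1, the stable foliation over this curve is $C^5$, jointly with the parameter [21]. Extend $\xi$ to be constant on its leaves, and choose coordinates $y$ that vanish on the curve. In an adapted norm and a small neighborhood,
$$R(\xi,y)=(\gamma\xi,\ B(\xi,y,g)\,y),\qquad\|B\|<\gamma^{-4}.$$

By hypothesis 3, the first component of $G$ is
$$\psi(g)+q(g)(\xi-\xi_0)^2+O(|\xi-\xi_0|^3)+O(|y|).$$
Here $\xi_0=\xi_0(g)$, $\psi(g_0)=0$, $\psi'(g_0)\ne0$ and $q(g_0)\neq0$. Set
$$\xi=\xi_0+\gamma^{-j}x,\qquad y=\gamma^{-3j}Y,\qquad\psi(g)=\gamma^{-j}\xi_0+\gamma^{-2j}\mu .$$
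For bounded $\mu$ and large $j$, the last equation defines $g$ as a function of $\mu$. This function has nonzero derivative and tends to $g_0$ in $C^3$. The map $T=R^jG$ becomes
$$x\mapsto\mu+qx^2+O(\gamma^{-j}),\qquad Y\mapsto O(\gamma^{-j}).$$

The intermediate iterates have $\xi$-coordinates $\gamma^{i-j}(\xi_0+\gamma^{-j}x_{\rm new})$ for $0\le i\le j$. They stay in the chart and have bounded derivatives in $(x,Y,\mu)$. Differentiating the product of the $j$ factors $B$ up to three times therefore costs only a power of $j$. So the remainders tend to zero in $C^3$. The substitution $x=\mu X$, $a=-q(g_0)\mu$ gives (6).

Now let $\zeta$ be coordinates transverse to $M_0$, and write $\mathbf z=(X,Y)$. Since $M_0$ is invariant,
$$T(\mathbf z,\zeta)=\big(T(\mathbf z,0)+O(\zeta),\ L_j(\mathbf z,a)\zeta+O(|\zeta|^2)\big).$$
The matrix $L_j$ is the product of one bounded matrix and $j$ matrices close to the transverse linearization at $P$. By hypothesis 2 and the same derivative count, $L_j\to0$ in $C^3$.

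For each $j$, rescale $\zeta$ by a factor so small that both error terms are below $1/j$ in $C^3$. The full map then converges to (6), with $\zeta$ included in $Y$. For large $j$ it at least halves $|\zeta|$, so every compact invariant set in the box lies in $M_0$. ∎
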